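\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\numberwithin{equation}{section}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\LIP}{\mathbf{Lip}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[Angles and second order structure]{Angles and second order structure on Ricci limit spaces via Lipschitz constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Honda on Gromov-Hausdorff limits of manifolds with a lower Ricci curvature bound: angles between extendable minimal geodesics exist, and the limit has a weakly second order differential structure in which its Riemannian metric is weakly Lipschitz. The first follows from the splitting theorem and one application of a two-point maximum principle. The second follows by comparing, on a smooth manifold, the gradient of a function with its oscillation on a small ball.
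\end{abstract}

\maketitle

\section{Introduction}
Consider two unit speed minimal geodesics $\gamma_1,\gamma_2$ issuing from one point of a metric space, and write $\overline{y,z}$ for the distance. Their \textit{angle} is the number in $[0,\pi]$ whose cosine is
\begin{equation}\label{def}
\lim_{t\to0}\frac{2t^2-\overline{\gamma_1(t),\gamma_2(t)}^2}{2t^2},
\end{equation}
provided that this limit exists. On an Alexandrov space it always exists, because comparison angles are monotone \cite{bgp}. A lower Ricci curvature bound gives no such monotonicity. Indeed, Colding-Naber \cite{cn} constructed a noncollapsed limit space, all of whose tangent cones are Euclidean, in which (\ref{def}) fails to exist at a certain point. Honda \cite{ho14} showed that this cannot happen for geodesics which can be prolonged backwards, and in the same paper he introduced a second order calculus on limit spaces. Our purpose is to give simpler proofs of both of his main theorems.

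Throughout, $(M_\infty,m_\infty)$ is the Gromov-Hausdorff limit of pointed complete $n$-dimensional Riemannian manifolds $(M_j,m_j)$ with $\Ric_{M_j}\ge-(n-1)$. Collapsing is allowed. The \textit{cut locus} $C_p$ of $p\in M_\infty$ consists of the points $x$ for which no $p'\ne x$ satisfies $\overline{p,x}+\overline{x,p'}=\overline{p,p'}$. The first theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{ho14}}]\label{angle}
Let $x\in M_\infty$ and $p,q\in M_\infty\setminus\{x\}$ with $x\notin C_p\cup C_q$. For all minimal geodesics $\gamma_p$ from $x$ to $p$ and $\gamma_q$ from $x$ to $q$, the limit
\[
\cos\angle pxq=\lim_{t\to0}\frac{2t^2-\overline{\gamma_p(t),\gamma_q(t)}^2}{2t^2}
\]
exists, and it does not depend on the choice of $\gamma_p$ and $\gamma_q$.
\end{theorem}

For the second theorem, let $\upsilon$ be a limit measure on $M_\infty$. We call a function $f$ on $A\subset M_\infty$ \textit{admissible} if there are a ball $B_R(x)\supset A$, points $x_j\in M_j$ with $x_j\to x$, and $C^2$-functions $f_j$ on $B_R(x_j)$ such that $f_j\to f$ on $A$ and
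\begin{equation}\label{adm}
\sup_j\Big(\LIP f_j+\fint_{B_R(x_j)}(\Delta f_j)^2\,d\vol\Big)<\infty .
\end{equation}
Here $\LIP$ is the Lipschitz constant and $\fint$ is the average. The remaining terms are recalled in Section 2.

\begin{theorem}[{\cite[Theorem 1.5 and Section 4.2]{ho14}}]\label{second}
In every rectifiable coordinate system of $(M_\infty,\upsilon)$ whose coordinate functions are admissible, the following hold:
\begin{enumerate}
\item The Riemannian metric is weakly Lipschitz.
\item Every admissible function on a Borel set is weakly twice differentiable.
\item The Jacobi matrix of every transition map is weakly Lipschitz.
\end{enumerate}
This applies to the harmonic coordinate system of Cheeger-Colding. In particular, $M_\infty$ has a weakly second order differential structure.
\end{theorem}

The last sentence alone could be arranged by cutting the charts into disjoint pieces, so the substance lies in (1)--(3). These are the properties from which the Levi-Civita connection and the Hessian are defined, by the classical coordinate formulas, in \cite[Section 3]{ho14}. That paper also proves a H\"older estimate for angles, which we neither use nor reprove.

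Let us recall the earlier arguments. Honda proves Theorem \ref{angle} by showing that the mean oscillation of $\langle dr_p,dr_q\rangle$ on $B_r(x)$ decays like a power of $r$, where $r_p=\overline{p,\cdot}$. This takes the Abresch-Gromoll inequality, harmonic approximations with Hessian bounds, and his theory of convergence of differentials \cite{ho11}. The limit of the averages is then identified by the splitting theorem. Han-Mondino \cite{hm} obtain the formula for almost every $x$ in an RCD space, using harmonic approximation and convergence of Sobolev functions. Honda-Zhang \cite{hz} treat angles in RCD spaces of positive injectivity radius through a Morrey estimate for the Hessian. For Theorem \ref{second}, Honda combines \cite{ho11} with spectral convergence \cite{ks} to show that $|df|^2$ is a Sobolev function when $f$ is admissible. Regularity of this kind is now also part of the RCD calculus of Savar\'e \cite{sa} and Gigli \cite{gi}.

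We work instead with Lipschitz constants and oscillations, which pass to Gromov-Hausdorff limits directly. In a tangent cone at $x$, the angle is determined by the Lipschitz constant of the blow-up of a sum of two distance functions. A maximum principle shows that this constant cannot increase as the scale decreases, so it is the same in all tangent cones. Besides the statement of the splitting theorem, this proof of Theorem \ref{angle} uses only the second variation formula and Laplacian comparison, and no measure appears in it. For Theorem \ref{second} we show that $|\nabla f_j|$ is close to a normalized oscillation of $f_j$ wherever the maximal function of the Hessian is bounded. This replaces both the convergence of differentials and the convergence of spectra, and no Sobolev space on $M_\infty$ is needed.

The tools themselves are known. The two-point maximum principle goes back to Ishii-Lions \cite{il} and to the coupling method of Kendall \cite{ke} and Cranston \cite{cr}; Lemma \ref{two} is a crude form of the computation of Andrews-Clutterbuck \cite{ac}. The pair $u\le v$ to which we apply it was suggested by the double obstacle problem of Gigli-Mosconi \cite{gm}. Mondino \cite{mo} defined angles through pointwise Lipschitz constants of combinations of distance functions. In Lemma \ref{osc}, the use of the geodesic flow follows Colding \cite{co}, and that of the segment inequality follows Cheeger-Colding \cite{cc,cc3}. Obtaining Lipschitz bounds from a maximal function is a standard device; see \cite{ha}.

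Section 2 fixes notation and states the results we quote. Section 3 contains two estimates on smooth manifolds. Theorems \ref{angle} and \ref{second} are proved in Sections 4.1 and 4.2, which are independent of each other.

\section{Preliminaries}
\subsection{Metric measure spaces}
We denote open and closed balls by $B_r(x)$ and $\overline B_r(x)$. For a Lipschitz function $f$ defined near $x$, put
\[
S_\rho f(x)=\frac1\rho\sup_{y\in B_\rho(x)}|f(y)-f(x)|,\qquad \Lip f(x)=\limsup_{\rho\to0}S_\rho f(x).
\]
Thus $\Lip f$ is the usual pointwise Lipschitz constant.

A Borel function on a Borel subset $A$ of a metric measure space is \textit{weakly Lipschitz} if almost all of $A$ is covered by countably many Borel sets on each of which the function is Lipschitz. This property is local. It is preserved by sums, by products, and by quotients whose denominator is nonzero almost everywhere.

A \textit{rectifiable coordinate system} of $(X,\upsilon)$ is a countable family of charts $(C,\phi)$ covering almost all of $X$, with the following properties. Each $C$ is Borel, $\phi=(\phi_1,\dots,\phi_l):C\to\R^l$ is a bi-Lipschitz embedding with $l$ bounded over the family, and $\upsilon$ is Ahlfors $l$-regular at each point of $C$. Moreover, each point of a chart lies in charts whose bi-Lipschitz constants are arbitrarily close to $1$. By Ahlfors regularity, overlapping charts have the same $l$, and $\phi$ matches the $\upsilon$-null subsets of $C$ with the Lebesgue null subsets of $\phi(C)$.

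We use the first order calculus of Cheeger and Cheeger-Colding on $(M_\infty,\upsilon)$; see \cite[Section 4]{ch} and \cite[Section 6]{cc3}. A Lipschitz function $f$ on an open set has a differential $df$ almost everywhere. It is linear in $f$, the cotangent spaces carry an inner product, and $|df|=\Lip f$ almost everywhere. At almost every point of a chart $(C,\phi)$, the covectors $d\phi_1,\dots,d\phi_l$ form a basis, and
\begin{equation}\label{chain}
df=\sum_s\big(\partial_s(f\circ\phi^{-1})\circ\phi\big)\,d\phi_s .
\end{equation}
Here $d\phi_s$ may be computed from any Lipschitz extension of $\phi_s$.

The \textit{Riemannian metric} is given in the chart by the inverse $(g_{st})$ of the matrix $g^{st}=\langle d\phi_s,d\phi_t\rangle$. It is called weakly Lipschitz if all $g_{st}\circ\phi^{-1}$ are. A function $f$ is \textit{weakly twice differentiable} if $f\circ\phi^{-1}$ and its first partial derivatives are weakly Lipschitz for every chart. Finally, a system with property (3) of Theorem \ref{second} is a \textit{weakly second order differential structure}.

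\subsection{Limits of manifolds with a lower Ricci curvature bound}
We realize Gromov-Hausdorff convergence inside a common proper metric space. We write $f_j\to f$ on $A$ if $f_j(y_j)\to f(y)$ whenever $y_j\to y\in A$. After passing to a subsequence, the measures $\upsilon_j=\vol/\vol\,B_1(m_j)$ converge weakly to a \textit{limit measure} $\upsilon$ \cite{cc1}. We quote two theorems of Cheeger-Colding.

\begin{theorem}[{\cite[Theorem 6.64]{cc}}]\label{split}
Let $Y$ be a pointed limit of complete $n$-manifolds with $\Ric\ge-\delta_k$, where $\delta_k\to0$, and let $l:\R\to Y$ be an isometric embedding (a line). Then there is an isometry of $Y$ onto a metric product $\R\times Z$ which takes $l(t)$ to $(t,z_0)$ for some $z_0\in Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.3, 5.5 and 5.7]{cc3}}]\label{charts}
After passing to a subsequence of $\{M_j\}$, the space $(M_\infty,\upsilon)$ has a rectifiable coordinate system whose coordinate functions are admissible, with harmonic approximating functions $f_j$.
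\end{theorem}

Now let $M$ be a complete $n$-manifold with $\Ric\ge-(n-1)$. For a continuous function $v$, the inequality $\Delta v\le A$ is meant in the barrier sense: for every point $z$ and every $\eta>0$, some $C^2$-function touches $v$ from above at $z$ and has Laplacian at most $A+\eta$ there. The inequality $\Delta u\ge-A$ means $\Delta(-u)\le A$. Laplacian comparison \cite{ca} gives
\begin{equation}\label{lap}
\Delta r_p\le(n-1)\coth r_p\ \text{ on }M\setminus\{p\},\qquad \Delta r_p^2\le4n\ \text{ on }B_1(p).
\end{equation}

In Sections 3.2 and 4.2 we also use Bishop-Gromov volume comparison and two integral inequalities, valid for $\rho\le1$. The first is the Poincar\'e inequality \cite{bu} for a Lipschitz function $w$:
\begin{equation}\label{poin}
\fint_{B_\rho(x)}\Big|w-\fint_{B_\rho(x)}w\Big|\le C(n)\rho\fint_{B_\rho(x)}|\nabla w|.
\end{equation}
The second is the segment inequality \cite[Theorem 2.11]{cc}. If $w\ge0$ is continuous, $A_1,A_2\subset B_\rho(x)$ are open, and $\gamma_{yz}$ is the minimal geodesic from $y$ to $z$, which is unique for almost every pair, then
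\begin{equation}\label{seg}
\int_{A_1\times A_2}\Big(\int_{\gamma_{yz}}w\Big)\,dy\,dz\le C(n)\rho\,(\vol\,A_1+\vol\,A_2)\int_{B_{2\rho}(x)}w .
\end{equation}

\section{Two estimates on Riemannian manifolds}
In this section $M$ is a complete $n$-manifold with $\Ric\ge-(n-1)$.

\subsection{A two-point maximum principle}
\begin{lemma}\label{two}
Let $u,v$ be continuous functions on an open subset of $M$ with $\Delta u\ge-A$ and $\Delta v\le A$, and let $\omega\in C^\infty(\R)$. Suppose that $u(y)-v(z)-\omega(\overline{y,z})$ has a local maximum at $(y_0,z_0)$, where $d=\overline{y_0,z_0}>0$ and $\omega'(d)>0$. Then
\[
-4\omega''(d)\le 2A+(n-1)\,d\,\omega'(d).
\]
\end{lemma}

\begin{proof}
Replacing $u$ and $v$ by barriers at $y_0$ and $z_0$ keeps the local maximum and changes $A$ arbitrarily little. So we may assume that they are $C^2$.

Let $\sigma:[0,d]\to M$ be a minimal geodesic from $y_0$ to $z_0$, and let $E_1=\dot\sigma,E_2,\dots,E_n$ be a parallel orthonormal frame along it. Consider the variations
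\[
\sigma_1(t,s)=\sigma\big(s+t(1-2s/d)\big),\qquad \sigma_k(t,s)=\exp_{\sigma(s)}(tE_k(s))\quad(k\ge2),
\]
and let $\ell_k(t)$ be the length of $\sigma_k(t,\cdot)$. Then $\ell_1(t)=d-2t$. The first and second variation formulas give $\ell_k'(0)=0$ for $k\ge2$ and
\[
\sum_{k\ge2}\ell_k''(0)=-\int_0^d\Ric(\dot\sigma,\dot\sigma)\,ds\le(n-1)d .
\]
Since $\ell_k(t)$ bounds the distance between the endpoints and $\omega$ is increasing near $d$, each function
\[
t\mapsto u(\sigma_k(t,0))-v(\sigma_k(t,d))-\omega(\ell_k(t))
\]
has a local maximum at $0$. The endpoints move along geodesics whose initial velocities form orthonormal bases at $y_0$ and $z_0$. Adding the $n$ second derivatives therefore gives
\[
0\ge\Delta u(y_0)-\Delta v(z_0)-4\omega''(d)-(n-1)\,d\,\omega'(d). \qedhere
\]
\end{proof}

\subsection{Gradient and oscillation}
\begin{lemma}\label{osc}
Let $0<r\le1/4$, let $f$ be an $L$-Lipschitz $C^2$-function on $B_{4r}(x)$, and put $G=|\nabla f|$. Assume that $\fint_{B_\rho(x)}|\Hess_f|\le\lambda$ for all $\rho\le4r$. Then, for every $0<\epsilon<1$,
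\begin{align}
\fint_{B_\rho(x)}|G-G(x)|&\le C(n)\lambda\rho &&(\rho\le4r),\label{a}\\
|S_\rho f(x)-G(x)|&\le4L\epsilon+C(n,\epsilon)\lambda\rho &&(\rho\le r).\label{b}
\end{align}
\end{lemma}

\begin{proof}
Let $a(\rho)$ be the average of $G$ on $B_\rho(x)$. As $|\nabla G|\le|\Hess_f|$, inequality (\ref{poin}) gives $\fint_{B_\rho(x)}|G-a(\rho)|\le C(n)\lambda\rho$. By volume comparison, $|a(\rho/2)-a(\rho)|\le C(n)\lambda\rho$. Summing over the radii $2^{-k}\rho$ proves (\ref{a}).

We turn to (\ref{b}), writing $C$ for constants which depend only on $n$ and $\epsilon$. For the upper bound, fix $z\in B_\rho(x)$. Apply (\ref{seg}) on $B_{2\rho}(x)$ with $w=|G-G(x)|$, $A_1=B_{\epsilon\rho}(x)$ and $A_2=B_{\epsilon\rho}(z)$. By (\ref{a}) and volume comparison, some minimal geodesic $\gamma$ from $A_1$ to $A_2$ satisfies $\int_\gamma w\le C\lambda\rho^2$. Its length is at most $(1+2\epsilon)\rho$, so
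\[
|f(z)-f(x)|\le2L\epsilon\rho+\int_\gamma G\le\rho\big(G(x)+4L\epsilon+C\lambda\rho\big).
\]

For the lower bound, let $\mu$ be the Liouville measure on the unit tangent bundle, normalized so that it projects to $\vol$. Let $W$ be the set of unit vectors $\xi$ based at points $y\in B_{\epsilon\rho}(x)$ such that
\[
\langle\nabla f(y),\xi\rangle\ge(1-\epsilon)G(y).
\]
Each fiber of $W$ contains a spherical cap of fixed size, so $\mu(W)\ge C^{-1}\vol\,B_{2\rho}(x)$. For $\xi\in W$, the geodesic $\gamma_\xi(t)=\exp_y(t\xi)$, $0\le t\le\rho$, stays in $B_{2\rho}(x)$. Since the geodesic flow preserves $\mu$,
\[
\int_W\Big(|G(y)-G(x)|+\int_0^\rho|\Hess_f|(\gamma_\xi(t))\,dt\Big)d\mu
\le\int_{B_{2\rho}(x)}\big(|G-G(x)|+\rho|\Hess_f|\big).
\]
The right side is at most $C\lambda\rho\,\mu(W)$. Hence the integrand on the left is at most $C\lambda\rho$ for some $\xi\in W$. For this $\xi$ we have $(f\circ\gamma_\xi)'\ge(1-\epsilon)G(x)-C\lambda\rho$ on $[0,\rho]$. The point $z=\gamma_\xi((1-\epsilon)\rho)$ lies in $B_\rho(x)$, and
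\[
f(z)-f(x)\ge(1-\epsilon)^2\rho\,G(x)-C\lambda\rho^2-L\epsilon\rho\ge\rho\big(G(x)-3L\epsilon-C\lambda\rho\big). \qedhere
\]
\end{proof}

\section{Ricci limit spaces}
\subsection{Angles}
Let $x,p,q$ be as in Theorem \ref{angle}. Choose $p',q'\ne x$ with $\overline{p,x}+\overline{x,p'}=\overline{p,p'}$ and $\overline{q,x}+\overline{x,q'}=\overline{q,q'}$, and define
\begin{equation}\label{uv}
u=-(r_{p'}+r_q)+(r_{p'}+r_q)(x),\qquad v=(r_p+r_{q'})-(r_p+r_{q'})(x).
\end{equation}
These functions do not depend on $\gamma_p$ or $\gamma_q$. By the triangle inequality,
\begin{equation}\label{order}
v-u=(r_p+r_{p'}-\overline{p,p'})+(r_q+r_{q'}-\overline{q,q'})\ge0 .
\end{equation}
We first read off the angle in a tangent cone from $u$ and $v$.

\begin{lemma}\label{blow}
Let $\gamma_p,\gamma_q$ be as in Theorem \ref{angle}. Every sequence $t_k\downarrow0$ has a subsequence along which $\overline{\gamma_p(t_k),\gamma_q(t_k)}/t_k$ converges to a number $L$, the spaces $(M_\infty,x)$ with distances divided by $t_k$ converge to a space $(Y,o)$, and both $u/t_k$ and $v/t_k$ converge to the same function $f$ on $Y$, with $\LIP f=L$.
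\end{lemma}

\begin{proof}
Extend $\gamma_p$ and $\gamma_q$ to negative times by minimal geodesics from $x$ to $p'$ and $q'$. The extended curves are still minimal. By the theorems of Gromov and Arzel\`a-Ascoli, we may assume that the rescaled spaces converge to $(Y,o)$, that the two curves converge to lines $l_1,l_2$ with $l_i(0)=o$, and that the rescalings of
\begin{equation}\label{four}
r_p(x)-r_p,\qquad r_{p'}-r_{p'}(x),\qquad r_q(x)-r_q,\qquad r_{q'}-r_{q'}(x)
\end{equation}
converge to $1$-Lipschitz functions. Then $L=\overline{l_1(1),l_2(1)}$.

By a diagonal argument, Theorem \ref{split} applies to $Y$. Let $b_i$ be the $\R$-coordinate of the splitting along $l_i$, so that
\begin{equation}\label{pyth}
\overline{w,l_i(t)}^2=t^2-2t\,b_i(w)+\overline{w,o}^2\qquad(w\in Y).
\end{equation}
If $b$ is $1$-Lipschitz and $b(l_i(t))=t$ for all $t$, then
\[
t-\overline{w,l_i(t)}\le b(w)\le\overline{w,l_i(-t)}-t .
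\]
Letting $t\to\infty$ and using (\ref{pyth}), we get $b=b_i$. Hence the first two functions in (\ref{four}) blow up to $b_1$ and the last two to $b_2$. So both $u/t_k$ and $v/t_k$ converge to $f=b_2-b_1$.

It remains to compute $\LIP f$. By (\ref{pyth}),
\[
b_2(l_1(1))=b_1(l_2(1))=c,\qquad\text{where }L^2=2-2c .
\]
Thus $f(l_2(1))-f(l_1(1))=L^2$, which gives $\LIP f\ge L$.

For the reverse inequality, write $Y=\R\times Z$ with $b_1(t,z)=t$. The function $b_2$, being the $\R$-coordinate of a metric product, is affine along every line of $Y$. The lines $\R\times\{z\}$ stay at bounded distance from $l_1$, so the Lipschitz function $b_2$ has the same slope $c$ on all of them. Thus $b_2(t,z)=ct+h(z)$. Since $b_2$ is $1$-Lipschitz,
\[
h(z)-h(z')\le\inf_{\tau\in\R}\Big(\sqrt{\tau^2+\overline{z,z'}^2}-c\tau\Big)=\sqrt{1-c^2}\;\overline{z,z'} .
\]
By the Cauchy-Schwarz inequality, $f=(c-1)t+h(z)$ satisfies
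\[
(\LIP f)^2\le(1-c)^2+(1-c^2)=L^2. \qedhere
\]
\end{proof}

The next proposition is the main step. It turns an approximate Lipschitz bound at one scale into a bound whose error is quadratic at $x$, and therefore invisible in every tangent cone.

\begin{proposition}\label{key}
Let $L\ge0$ and $\epsilon>0$. The following holds for all sufficiently small $\rho>0$. If
\begin{equation}\label{hyp}
u(y)-v(z)\le L\,\overline{y,z}+\epsilon\rho
\end{equation}
for all $y,z\in\overline B_\rho(x)$, then for all such $y,z$,
\begin{equation}\label{concl}
u(y)-v(z)\le(L+15n\epsilon)\,\overline{y,z}+\frac{2\epsilon}{\rho}\big(r_x(y)^2+r_x(z)^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta$ be the distance from $x$ to $\{p,p',q,q'\}$, and assume $\rho<\min\{1,\beta/4\}$. Put
\[
\omega(s)=(L+15n\epsilon)s-\frac{3n\epsilon}{\rho}s^2 .
\]
On $[0,2\rho]$ we have $L<\omega'\le L+15n\epsilon$. So it suffices to show that
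\[
\Phi(y,z)=u(y)-v(z)-\omega(\overline{y,z})-\frac{2\epsilon}{\rho}\big(r_x(y)^2+r_x(z)^2\big)
\]
is nonpositive on $\overline B_\rho(x)\times\overline B_\rho(x)$. This is true on the diagonal by (\ref{order}). It is also true when $y$ or $z$ has distance $\rho$ from $x$, since then (\ref{hyp}) gives $\Phi\le\epsilon\rho-2\epsilon\rho$.

Suppose that $\Phi$ is positive somewhere. Approximate $x,p,p',q,q'$ by points $x_j,p_j,p_j',q_j,q_j'$ of $M_j$, and define $u_j,v_j,\Phi_j$ by the same formulas. Let $(y_j,z_j)$ maximize $\Phi_j$ on $\overline B_\rho(x_j)\times\overline B_\rho(x_j)$. A subsequence converges to a pair at which $\Phi>0$. By the previous paragraph, for some large $j$ the points $y_j,z_j$ are distinct and lie in the open ball $B_\rho(x_j)$.

On this ball the distances to $p_j,p_j',q_j,q_j'$ exceed $\beta/2$. With $A=2(n-1)\coth(\beta/2)$, the inequalities (\ref{lap}) give
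\[
\Delta\Big(u_j-\frac{2\epsilon}{\rho}r_{x_j}^2\Big)\ge-A-\frac{8n\epsilon}{\rho},\qquad
\Delta\Big(v_j+\frac{2\epsilon}{\rho}r_{x_j}^2\Big)\le A+\frac{8n\epsilon}{\rho}.
\]
Lemma \ref{two} now yields
\[
\frac{24n\epsilon}{\rho}\le2A+\frac{16n\epsilon}{\rho}+2(n-1)\rho\,(L+15n\epsilon),
\]
which is false for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{angle}]
The ratio $\overline{\gamma_p(t),\gamma_q(t)}/t$ lies in $[0,2]$. Let $L$ and $L'$ be its limits along two sequences $s_k\downarrow0$ and $t_k\downarrow0$, possibly for two different choices of $\gamma_p,\gamma_q$. By symmetry, it is enough to prove $L'\le L$. Pass to subsequences as in Lemma \ref{blow}, and call the two limit functions $f$ and $f'$.

Fix $\epsilon>0$. Since $u/s_k$ and $v/s_k$ both converge to the $L$-Lipschitz function $f$, inequality (\ref{hyp}) holds with $\rho=s_k$ for all large $k$. By Proposition \ref{key}, we can fix one $\rho$ for which (\ref{concl}) holds. Divide (\ref{concl}) by $t_k$ and let $k\to\infty$, with $y,z$ at distance $O(t_k)$ from $x$. The quadratic term disappears, and we obtain
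\[
L'=\LIP f'\le L+15n\epsilon .
\]
As $\epsilon$ is arbitrary, $L'\le L$.
\end{proof}

\subsection{Weak Lipschitz continuity of the Riemannian metric}
Theorem \ref{second} rests on the following statement, which involves no charts.

\begin{proposition}\label{weak}
If $f$ is admissible on an open set $U\subset M_\infty$, then $\Lip f$ is weakly Lipschitz on $U$.
\end{proposition}

\begin{proof}
Let $f_j\to f$ be as in (\ref{adm}), and put $L=\sup_j\LIP f_j$ and $G_j=|\nabla f_j|$. It suffices to work on a ball $B_r(w)$ with $r\le1/4$ and $\overline B_{6r}(w)\subset U$. Choose $w_j\to w$.

Let $\chi$ be a Lipschitz cutoff with compact support in the domain of $f_j$. Multiplying Bochner's formula by $\chi^2$ and integrating by parts gives
\begin{align*}
\int\chi^2|\Hess_{f_j}|^2&=\int\chi^2\big((\Delta f_j)^2-\Ric(\nabla f_j,\nabla f_j)\big)\\
&\quad+2\int\chi\big(\Delta f_j\langle\nabla f_j,\nabla\chi\rangle-\Hess_{f_j}(\nabla f_j,\nabla\chi)\big).
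\end{align*}
This identity holds for $C^2$-functions by approximation. Take $\chi=1$ on $B_{5r}(w_j)$ and $\chi=0$ outside $B_{6r}(w_j)$, with $|\nabla\chi|\le1/r$. Absorbing the last term into the left side and using (\ref{adm}), we see that $\int_{B_{5r}(w_j)}|\Hess_{f_j}|^2d\upsilon_j$ is bounded independently of $j$.

For large $\lambda$, let $E_j$ be the set of $y\in\overline B_r(w_j)$ such that $\fint_{B_\rho(y)}|\Hess_{f_j}|\le\lambda$ for all $\rho\le4r$. The weak type inequality for the maximal function gives
\[
\upsilon_j(B_r(w_j)\setminus E_j)\le K/\lambda,
\]
with $K$ independent of $j$ and $\lambda$. If $y,z\in E_j$ and $d=\overline{y,z}>0$, then $B_d(z)\subset B_{2d}(y)$. So (\ref{a}) and volume comparison give
\begin{equation}\label{Glip}
|G_j(y)-G_j(z)|\le\fint_{B_d(z)}\big(|G_j-G_j(y)|+|G_j-G_j(z)|\big)\le C(n)\lambda\,\overline{y,z}.
\end{equation}

Along a subsequence, the sets $E_j$ converge in the Hausdorff sense to a compact set $E$. Each compact subset of $B_r(w)\setminus E$ has a neighborhood in the ambient space whose intersection with $M_j$ lies in $B_r(w_j)\setminus E_j$ for large $j$. Weak convergence of the measures therefore gives
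\[
\upsilon(B_r(w)\setminus E)\le K/\lambda .
\]

Let $y\in E$, and choose $y_j\in E_j$ with $y_j\to y$. For fixed $\rho\le r$ we have $S_\rho f_j(y_j)\to S_\rho f(y)$, because the $f_j$ are uniformly Lipschitz and the spaces are geodesic. Thus (\ref{b}) gives
\[
\limsup_{j\to\infty}|S_\rho f(y)-G_j(y_j)|\le4L\epsilon+C(n,\epsilon)\lambda\rho .
\]
Letting $\rho\to0$ and then $\epsilon\to0$, we find that $G_j(y_j)\to\Lip f(y)$. By (\ref{Glip}), the function $\Lip f$ is $C(n)\lambda$-Lipschitz on $E$. Letting $\lambda\to\infty$ through the integers completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Fix a chart $(C,\phi)$ and an admissible function $f$ on a Borel set $A$. After passing to a subsequence, the approximations of $f,\phi_1,\dots,\phi_l$ converge on the whole of their balls. So we may regard these functions as admissible functions on balls.

Let $h,k$ be two of them. Then $h\pm k$ are admissible on a small ball around each point of their common domain. By Proposition \ref{weak}, the function
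\[
\langle dh,dk\rangle=\tfrac14\big(\Lip(h+k)^2-\Lip(h-k)^2\big)\qquad\text{(a.e.)}
\]
is weakly Lipschitz there. In particular the $g^{st}$ are weakly Lipschitz on $C$, and by Cramer's rule so are the $g_{st}$. Pairing (\ref{chain}) with $d\phi_t$ gives
\[
\partial_s(f\circ\phi^{-1})\circ\phi=\sum_tg_{st}\,\langle df,d\phi_t\rangle\qquad\text{a.e.\ on }A\cap C,
\]
and the right side is weakly Lipschitz. Since $\phi$ is bi-Lipschitz and preserves null sets, these properties transfer to the image of $\phi$. This proves (1) and (2). Taking for $f$ the coordinate functions of a second chart proves (3). The last assertions follow from Theorem \ref{charts}.
\end{proof}

\end{document}
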